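\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title[Two-weight and operator-weighted inequalities]{Two-weight and operator-weighted maximal inequalities for noncommutative martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L53; Secondary: 60G42, 42B25}
\keywords{Noncommutative martingales, Doob's inequality, testing conditions, operator weights}

\begin{abstract}
We characterize the pairs of scalar weights for which Doob's $L_p$ inequality holds for operator-valued martingales, $1<p<\infty$, with the best constant in terms of Sawyer's testing condition. This sharpens the $A_p$ estimate of Ga\l\k{a}zka, Jiao, Os\k{e}kowski and Wu. We then consider noncommuting weights and arbitrary filtrations of a finite von Neumann algebra. Under the operator $A_2$ condition we prove dimension-free inequalities of weak type $(2,2)$ and of strong type $(p,p)$ for $p>2$, with optimal dependence on the characteristic. For $p<2$ the strong inequality fails even for $A_1$ weights, and the Fefferman--Stein inequality holds exactly when $p>2$.
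\end{abstract}
\maketitle

\section{Introduction}
Maximal inequalities are a basic tool of noncommutative martingale theory, but weights have entered this theory only recently. This paper deals with two questions about the weighted Doob inequality: which pairs of scalar weights are admissible, and what remains true when the weight does not commute with the martingale.

We begin with the background; the notation is explained in Section 2. Cuculescu \cite{Cu} proved the noncommutative weak-type $(1,1)$ maximal estimate. Using the spaces $L_p(\M;\ell_\infty)$ of Pisier \cite{Pi}, Junge \cite{Ju} obtained the strong-type bound
\begin{equation}\label{doob}
\|(\cE_nx)_{n\ge0}\|_{L_p(\M;\ell_\infty)}\le\delta_p\|x\|_{L_p(\M)},\qquad 1<p<\infty.
\end{equation}
Throughout, $\delta_p$ is the least constant that works for all semicommutative algebras $\M=L_\infty(X)\overline\otimes\N$ filtered in the first factor. One has $\delta_p\lesssim (p')^2$, where $p'=p/(p-1)$, by \cite{JX}, and $\delta_p=p'$ for $p\ge2$ by Sukochev and Zhou \cite{SZ}.

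In the classical theory, Muckenhoupt \cite{Mu} showed that the maximal operator is bounded on $L_p(w)$ exactly when $w\in A_p$, and Buckley \cite{Bu} found the sharp bound $[w]_{A_p}^{1/(p-1)}$. Ga\l\k{a}zka, Jiao, Os\k{e}kowski and Wu \cite[Theorem 1.1]{GJOW} carried this over to semicommutative algebras and scalar weights:
\begin{equation}\label{gjow}
\|(\cE_nx)_{n\ge0}\|_{L_p^w(\M;\ell_\infty)}\le c_p[w]_{A_p}^{1/(p-1)}\|x\|_{L_p^w(\M)}.
\end{equation}
See \cite{FJWZ} for related work on singular integrals. For scalar functions much more is known. Sawyer \cite{Sa} characterized the two-weight inequality by a testing condition (see \cite{Mo} for the constant $p'$), and Hyt\"onen and P\'erez \cite{HP} refined Buckley's bound to a mixed $A_p$--$A_\infty$ estimate. Martingale versions can be found in \cite{TT,GL}.

Our first result gives the complete answer in the setting of \eqref{gjow}. For scalar weights $w,v$, put $\sigma=v^{1/(1-p)}$, $\sigma_n=\E_n\sigma$, $\sigma_n^*=\sup_{m\ge n}\sigma_m$ and
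\[
[w,v]_{S_p}=\sup_{n\ge0}\big\|\E_n\big((\sigma_n^*)^pw\big)/\sigma_n\big\|_\infty^{1/p}.
\]

\begin{theorem}\label{A}
Let $1<p<\infty$ and $\M=L_\infty(X)\overline\otimes\N$. The least constant $C(w,v)\in[0,\infty]$ in
\[
\|(\cE_nx)_{n\ge0}\|_{L_p^w(\M;\ell_\infty)}\le C(w,v)\|x\|_{L_p^v(\M)}
\]
satisfies
\[
[w,v]_{S_p}\le C(w,v)\le\delta_p[w,v]_{S_p}.
\]
\end{theorem}

The choice $w=v=1$ shows that $\delta_p$ cannot be decreased. Since the lower bound also holds for $\N=\mathbb C$, the operator-valued constant is at most $\delta_p$ times the classical one, for every pair of weights and every filtration.

\begin{corollary}\label{mixed}
We have $C(w,v)\le\delta_p\big(p\,[w,v]_{A_p}[\sigma]_{A_\infty}\big)^{1/p}$. If $v=w$, then
\[
C(w,w)\le\delta_p\big(p\,[w]_{A_p}[\sigma]_{A_\infty}\big)^{1/p}\le e\,\delta_p[w]_{A_p}^{1/(p-1)}.
\]
\end{corollary}

This contains \eqref{gjow} and improves it in two ways. First, the mixed bound can be of smaller order. For the dyadic filtration of $[0,1)$ and $w(t)=t^{\varepsilon-1}$ it is of order $\varepsilon^{-1/p}$, while \eqref{gjow} gives $\varepsilon^{-1/(p-1)}$. Second, we get $c_p\le e\delta_p$, which is optimal up to the factor $e$. The proof in \cite{GJOW} gives $c_p=O((p-1)^{-4})$ as $p\to1$.

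We turn to noncommuting weights, a case left open in \cite{GJOW}. Hong and Yin \cite{HY} recently characterized the $d\times d$ matrix weights on $\mathbb R$ for which the noncommutative Hardy--Littlewood inequality holds in the norm $\|w^{1/2p}xw^{1/2p}\|_p$. Their constants depend on $d$. Such dependence is common: the matrix $A_2$ theorem for the Hilbert transform \cite{TV} fails in infinite dimensions \cite{GPTV}, and so do estimates of Christ--Goldberg type \cite{HLYY}. We show that Doob's inequality does have a dimension-free form. Write $\tau^w(a)=\tau(w^{1/2}aw^{1/2})$, and let $[w,v]_{A_2}$ be the least $K$ such that
\[
\cE_nw\le K\big(\cE_n(v^{-1})\big)^{-1}\qquad\text{for all }n.
\]
For $v=w$ this is the usual matrix $A_2$ characteristic.

\begin{theorem}\label{B}
Let $(\M,\tau)$ be a von Neumann algebra with a finite trace and an arbitrary filtration. Let $w,v$ be operator weights with $w,v^{-1}\in L_1(\M)$ and $[w,v]_{A_2}<\infty$, and let $x\in L_0(\M)$ be positive.
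\begin{enumerate}[\rm(i)]
\item If $\tau^v(x^2)<\infty$ and $\lambda>0$, there is $k\ge0$ such that $\cE_nx\le\lambda+k$ for all $n$ and
\[
\lambda\,\tau^w(k)\le[w,v]_{A_2}\,\tau^v(x^2).
\]
\item If $2<p<\infty$ and $\tau^v(x^p)<\infty$, there is $a\ge0$ such that $\cE_nx\le a$ for all $n$ and
\begin{equation}\label{strong}
\tau^w(a^p)\le C_p[w,v]_{A_2}\,\tau^v(x^p),
\end{equation}
where $C_p$ depends only on $p$.
\end{enumerate}
The linear dependence on $[w,v]_{A_2}$ is optimal, even for $v=w$.
\end{theorem}

If $\cE_nw\le v$ for all $n$, then $[w,v]_{A_2}\le1$. Thus \eqref{strong} contains a noncommutative version of the Fefferman--Stein inequality \cite{FS}. The classical version holds for all $p>1$, but here the restriction $p>2$ is necessary.

\begin{theorem}\label{C}
Let $J\ge1$ and $d=4^J$. There are a finite filtered probability space $\Omega$ and a projection $x\in L_\infty(\Omega)\otimes M_d$ with $(\E\otimes\Tr)(x)=1$ that have the following properties. Below, $\tau=\E\otimes\Tr$, and $a$ is any operator with $\cE_nx\le a$ for all $n$.
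\begin{enumerate}[\rm(i)]
\item For $1<p<2$ and $0<\alpha<1-p/2$, there is a weight $w$ such that $wx=x$, $[w]_{A_1}\le C_{p,\alpha}$ and
\[
\min\big\{\tau^w(a^p),\ \|w^{1/2p}aw^{1/2p}\|_p^p\big\}\ge d^\alpha/8.
\]
\item There are weights $w,v$ such that $\cE_nw\le v$ for all $n$, $\tau^v(x^2)=6$ and $\tau^w(a^2)\ge2^{-10}J^2$.
\end{enumerate}
\end{theorem}

Two limitations should be pointed out. We do not know whether \eqref{strong} holds for $p=2$ in the one-weight case. Also, $\tau^w(x^p)^{1/p}$ and the norm used in \cite{HY} agree when $x$ commutes with $w$, but not in general, so Theorem \ref{B} is not a dimension-free form of the inequality in \cite{HY}.

The proof of Theorem \ref{B} replaces Cuculescu's projections by an adapted increasing majorant, which plays the role of a running maximum. Its increments have the form needed to apply the $A_2$ condition. Theorem \ref{A} rests on the $p$-convexity of the maximal norm.

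Section 2 collects the preliminaries. Theorem \ref{A} and its corollary are proved in Section 3, Theorem \ref{B} in Section 4, and Theorem \ref{C} in Section 5. Section 6 gives an application to averaging operators on metric spaces.

\section{Preliminaries}

\subsection{Martingales and maximal spaces}
Let $\M$ be a von Neumann algebra with a normal faithful semifinite trace $\tau$, and let $L_0(\M)$ be the algebra of $\tau$-measurable operators. A filtration is an increasing sequence of subalgebras $\M_n$ with $\tau$-preserving conditional expectations $\cE_n$. These maps are completely positive $\M_n$-bimodule maps.

The norm of $(x_n)$ in $L_p(\M;\ell_\infty)$ is the infimum of $\|a\|_{2p}\sup_n\|y_n\|_\infty\|b\|_{2p}$ over all factorizations $x_n=ay_nb$. It equals the supremum of the norms of the finite subfamilies. For positive $x_n$ it equals $\inf\{\|a\|_p: x_n\le a\text{ for all }n\}$. See \cite[Section 2]{JX} for these facts.

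Maximal inequalities for positive $x$ extend to all $x$ with the same constant. Indeed, if $\cE_n|x^*|\le a$ and $\cE_n|x|\le b$, then
\[
\begin{pmatrix}a&\cE_nx\\ \cE_nx^*&b\end{pmatrix}\ge(\mathrm{id}\otimes\cE_n)\begin{pmatrix}|x^*|&x\\x^*&|x|\end{pmatrix}\ge0,
\]
so $\cE_nx=a^{1/2}y_nb^{1/2}$ with contractions $y_n$.

\subsection{Scalar weights}
Let $(X,\F,\mu)$ be filtered by $(\F_n)_{n\ge0}$, with $\mu$ $\sigma$-finite on $\F_0$, and put $\E_n=\E(\cdot|\F_n)$. Let $(\N,\nu)$ be a nonzero semifinite algebra, $\M=L_\infty(X)\overline\otimes\N$ and $\cE_n=\E_n\otimes\mathrm{id}$. Scalar weights are strictly positive measurable functions. For a pair $(w,v)$ we assume that $\E_0w$ and $\E_0\sigma$ are finite almost everywhere, where $\sigma=v^{1/(1-p)}$. We set $w_n=\E_nw$ and
\[
[w,v]_{A_p}=\sup_n\|w_n\sigma_n^{p-1}\|_\infty,\qquad
[\sigma]_{A_\infty}=\sup_n\|\E_n(\sigma_n^*)/\sigma_n\|_\infty,
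\]
and $[w]_{A_p}=[w,w]_{A_p}$. The spaces $L_p^w(\M)$ and $L_p^w(\M;\ell_\infty)$ are built on the trace $(w\,d\mu)\otimes\nu$. The first is the Bochner space $L_p(w\,d\mu;L_p(\N))$.

For a finite positive sequence in $L_p^w(\M)$ we have
\begin{equation}\label{fubini}
\|(g_n)\|_{L_p^w(\M;\ell_\infty)}^p=\int_X\|(g_n(\omega))\|_{L_p(\N;\ell_\infty)}^p\,w\,d\mu .
\end{equation}
The inequality $\ge$ holds because a majorant is a majorant at almost every point. For simple functions, the reverse inequality follows by choosing a majorant on each set of constancy. The general case follows by density, since both sides are continuous in each $g_n\in L_p^w(\M)$.

\subsection{Operator weights}
Now let $\tau(1)<\infty$. An operator weight is a positive $w\in L_0(\M)$ of full support; it is invertible in $L_0(\M)$. If $w\in L_1(\M)$, then $w_n=\cE_nw$ is again an operator weight. We let $[w]_{A_1}$ be the least $K$ with $w_n\le Kw$ for all $n$. Three facts will be used.

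(W1) If $a_j\ge0$ and $\sum_j\tau^w(a_j)<\infty$, then $a=\sum_ja_j$ converges in measure, dominates its partial sums, and $\tau^w(a)=\sum_j\tau^w(a_j)$. Indeed, $\sum_jw^{1/2}a_jw^{1/2}$ converges in $L_1$, and multiplication by $w^{-1/2}$ is continuous in measure.

(W2) If $w\in L_1(\M)$ and $0\le a\in L_0(\M_n)$, then $\tau^w(a)=\tau^{w_n}(a)$. Indeed, both sides equal $\lim_{R\to\infty}\tau(wa\chi_{[0,R]}(a))$.

(W3) If $w,v^{-1}\in L_1(\M)$ and $w_n\le v$ for all $n$, then $[w,v]_{A_2}\le1$. Indeed, $w_n^{1/2}v^{-1}w_n^{1/2}\le1$. Cutting by $\chi_{[0,R]}(w_n)$, applying $\cE_n$ and letting $R\to\infty$ gives $w_n^{1/2}\cE_n(v^{-1})w_n^{1/2}\le1$. In particular, $[w,w]_{A_2}\le[w]_{A_1}$.

\section{Doob's inequality with two scalar weights}

\subsection{The testing condition}
The next lemma separates a scalar factor from the maximal norm. Convexity plays a similar role for the lattice maximal operator in \cite{HL}.

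\begin{lemma}\label{convex}
Let $y_0,\dots,y_N\in L_p(\N)$ be positive and let $c_0,\dots,c_N>0$. Put $s_n=\max_{m\ge n}c_m$, $\Phi_n=\|(y_k)_{k\le n}\|_{L_p(\N;\ell_\infty)}^p$ and $\Phi_{-1}=0$. Then
\[
\|(c_ny_n)_{n\le N}\|_{L_p(\N;\ell_\infty)}^p\le\sum_{n=0}^Ns_n^p(\Phi_n-\Phi_{n-1}).
\]
\end{lemma}
\begin{proof}
Fix $\varepsilon>0$. Choose $a_n$ with $a_n\ge y_k$ for $k\le n$ and $\|a_n\|_p^p\le\Phi_n+\varepsilon$. Put $s_{N+1}=0$, $\theta_n=s_n^p-s_{n+1}^p\ge0$ and $b=(\sum_n\theta_na_n^p)^{1/p}$. For fixed $k$, the numbers $\theta_n/s_k^p$, $n\ge k$, add up to one. Since $t^{1/p}$ is operator monotone and operator concave,
\[
b\ge s_k\Big(\sum_{n\ge k}\frac{\theta_n}{s_k^p}a_n^p\Big)^{1/p}\ge s_k\sum_{n\ge k}\frac{\theta_n}{s_k^p}a_n\ge c_ky_k .
\]
Moreover, $\|b\|_p^p\le\sum_n\theta_n(\Phi_n+\varepsilon)$. Let $\varepsilon\to0$ and sum by parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
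For the upper bound we may assume that $x\ge0$ and consider only $n\le N$. Write $x=\sigma f$, so that $\|x\|_{L_p^v}=\|f\|_{L_p^\sigma}$. The operators $y_n=\cE_n(\sigma f)/\sigma_n$ are the conditional expectations of $f$ for the measure $\sigma\,d\mu$. The functions
\[
\Phi_n(\omega)=\|(y_k(\omega))_{k\le n}\|_{L_p(\N;\ell_\infty)}^p
\]
are $\F_n$-measurable and nondecreasing in $n$. By \eqref{fubini} and by \eqref{doob} for the measure $\sigma\,d\mu$,
\[
\int_X\Phi_N\,\sigma\,d\mu\le\delta_p^p\|f\|_{L_p^\sigma}^p.
\]
Apply Lemma \ref{convex} at each point with $c_n=\sigma_n(\omega)$, and use \eqref{fubini} again. Since $\Phi_n-\Phi_{n-1}$ is nonnegative and $\F_n$-measurable, we obtain
\begin{align*}
\|(\cE_nx)_{n\le N}\|_{L_p^w(\M;\ell_\infty)}^p
&\le\sum_{n=0}^N\int_X\E_n\big((\sigma_n^*)^pw\big)(\Phi_n-\Phi_{n-1})\,d\mu\\
&\le[w,v]_{S_p}^p\sum_{n=0}^N\int_X\sigma_n(\Phi_n-\Phi_{n-1})\,d\mu\\
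&=[w,v]_{S_p}^p\int_X\Phi_N\,\sigma\,d\mu .
\end{align*}
This proves the upper bound.

For the lower bound, take $A\in\F_n$ with $\int_A\sigma\,d\mu<\infty$, a nonzero projection $q\in\N$ of finite trace, and $x=\sigma\chi_A\otimes q$. Then $\cE_mx=\sigma_m\chi_A\otimes q$ for $m\ge n$. Hence every majorant $a$ satisfies $\|a(\omega)\|_p^p\ge\sigma_n^*(\omega)^p\nu(q)$ almost everywhere on $A$. It follows that
\[
\int_A(\sigma_n^*)^pw\,d\mu\le C(w,v)^p\int_A\sigma\,d\mu .
\]
As $n$ and $A$ are arbitrary, $[w,v]_{S_p}\le C(w,v)$.
\end{proof}

\subsection{Mixed estimates}
What remains is commutative. We give the short argument (compare \cite{HP,TT,GL}) in order to keep track of the constants.

\begin{proof}[Proof of Corollary \ref{mixed}]
Fix $n$, and put $t_{n-1}=0$ and $t_m=\max_{n\le k\le m}\sigma_k$. If $t_m>t_{m-1}$, then $t_m=\sigma_m$. Therefore $t_m^p-t_{m-1}^p\le p\sigma_m^{p-1}(t_m-t_{m-1})$, and
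\[
\E_n\big((\sigma_n^*)^pw\big)\le p\sum_{m\ge n}\E_n\big(w_m\sigma_m^{p-1}(t_m-t_{m-1})\big)\le p[w,v]_{A_p}\E_n(\sigma_n^*).
\]
Thus $[w,v]_{S_p}^p\le p[w,v]_{A_p}[\sigma]_{A_\infty}$, which gives the first claim.

Let $v=w$ and $r>1$. Jensen's inequality gives $(\E_m\sigma^{1/r})^{-r(p-1)}\le w_m$, and so $\sigma_m\le[w]_{A_p}^{1/(p-1)}(\E_m\sigma^{1/r})^r$. By the conditional Doob inequality in $L_r$,
\[
\E_n(\sigma_n^*)\le(r')^r[w]_{A_p}^{1/(p-1)}\sigma_n .
\]
Letting $r\to\infty$ gives $[\sigma]_{A_\infty}\le e[w]_{A_p}^{1/(p-1)}$. Finally, $(pe)^{1/p}\le e$.
\end{proof}

\section{Doob's inequality with noncommuting weights}
In this section $\tau(1)<\infty$, and products are taken in $L_0(\M)$. We write $\sigma=v^{-1}$, $\sigma_n=\cE_n\sigma$ and $K=[w,v]_{A_2}$.

\subsection{The weak-type bound}
We first construct the running maximum. The upper bound of two operators used in each step is known in matrix analysis, where it is singled out by its invariance under congruences; see \cite{AG}.

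\begin{lemma}\label{running}
Let $y_n\in L_0(\M_n)$, $n\ge0$, be self-adjoint and let $\lambda>0$. There are operators $\lambda=h_{-1}\le h_0\le h_1\le\cdots$, with $h_n\in L_0(\M_n)$, such that $y_n\le h_n$ and
\begin{equation}\label{increment}
h_n-h_{n-1}\le y_nb_ny_n,\qquad\text{where } b_n=h_{n-1}^{-1}-h_n^{-1}.
\end{equation}
The operators $b_n$ are positive, belong to $\M_n$, and satisfy $\sum_nb_n\le\lambda^{-1}$.
\end{lemma}
\begin{proof}
Let $g(t)=\max\{1,t\}$. Given $h=h_{n-1}$, define
\[
T=h^{-1/2}y_nh^{-1/2},\qquad h_n=h^{1/2}g(T)h^{1/2}.
\]
Since $g(T)\ge1$ and $g(T)\ge T$, we have $h_n\ge h$ and $h_n\ge y_n$. Next, $b_n=h^{-1/2}(1-g(T)^{-1})h^{-1/2}\ge0$, and
\[
y_nb_ny_n=h^{1/2}\,T^2\big(1-g(T)^{-1}\big)\,h^{1/2}.
\]
For real $t$ we have $t^2(1-1/g(t))\ge g(t)-1$: both sides vanish for $t\le1$, and for $t>1$ this reads $t(t-1)\ge t-1$. This proves \eqref{increment}. The sum of the $b_n$ telescopes.
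\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(i)]
Put $F=xvx$, so that $\tau(F)=\tau^v(x^2)$. Then $x=(xv^{1/2})\sigma^{1/2}\in L_1(\M)$, and we set $x_n=\cE_nx$. The matrix
\[
\begin{pmatrix}\sigma&x\\x&F\end{pmatrix}=\begin{pmatrix}\sigma^{1/2}\\xv^{1/2}\end{pmatrix}\begin{pmatrix}\sigma^{1/2}\\xv^{1/2}\end{pmatrix}^*
\]
is positive and has integrable entries. Apply $\cE_n$ entrywise, and then multiply by the row $(-x_n\sigma_n^{-1},1)$ on the left and by its adjoint on the right. This gives $x_n\sigma_n^{-1}x_n\le\cE_nF$. By the $A_2$ condition,
\begin{equation}\label{A2use}
x_nw_nx_n\le K\,\cE_nF.
\end{equation}

Apply Lemma \ref{running} to $y_n=x_n$. We use (W2), \eqref{increment}, the identity $\tau(zz^*)=\tau(z^*z)$ for $z=w_n^{1/2}x_nb_n^{1/2}$, and \eqref{A2use}, in this order:
\begin{align*}
\tau^w(h_n-h_{n-1})&\le\tau^{w_n}(x_nb_nx_n)=\tau\big(b_n^{1/2}x_nw_nx_nb_n^{1/2}\big)\\
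&\le K\tau(b_n\cE_nF)=K\tau(b_nF).
\end{align*}
Hence $\sum_n\tau^w(h_n-h_{n-1})\le K\lambda^{-1}\tau(F)$. By (W1), the operator $k=\sum_n(h_n-h_{n-1})$ is well defined and obeys the required bound, and $x_n\le h_n\le\lambda+k$.
\end{proof}

\begin{remark}
Take $k$ for the level $\lambda/2$ and let $q=\chi_{[0,\lambda/2]}(k)$. Then $qx_nq\le\lambda$ for all $n$. Since $1-q\le2k/\lambda$,
\[
\lambda^2\tau^w(1-q)\le4[w,v]_{A_2}\tau^v(x^2).
\]
Up to the factor $4$, this extends the case $p=2$ of the weak-type estimate in \cite[Section 3.2]{GJOW} to noncommuting weights.
\end{remark}

\subsection{The strong-type bound}
The functional $\tau^w$ is not a trace, so the noncommutative Marcinkiewicz theorems of \cite{JX,Di,CR} do not apply directly. We borrow from them the decomposition of $x$ into spectral projections, and we assemble the majorant by operations that are linear under $\tau^w$.

\begin{proof}[Proof of Theorem \ref{B}(ii)]
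Since $\tau^v(x^2\chi_{(1,\infty)}(x))<\infty$ and $\tau$ is finite, we have $x\in L_1(\M)$. Let $e_m=\chi_{(2^{m-1},2^m]}(x)$ for $m\in\mathbb Z$. Then
\[
x\le\sum_m2^me_m\le2x,\qquad\sum_m2^{mp}\tau^v(e_m)\le2^p\tau^v(x^p).
\]

\emph{Step 1. The majorant.} Put $r=(p+2)/4$, so that $1<r<p/2$, and let $\lambda_j=2^{-rj}$ for $j\ge0$. By part (i) there are $k_{m,j}\ge0$ with
\[
\cE_ne_m\le\lambda_j+k_{m,j}\quad\text{for all }n,\qquad\tau^w(k_{m,j})\le K\lambda_j^{-1}\tau^v(e_m).
\]
Define
\[
H=\sum_{m\in\mathbb Z}\sum_{j\ge0}2^{(m-j)p}\lambda_j^{-1}k_{m,j},\qquad h=H^{1/p}.
\]
By (W1) the series converges, and
\begin{equation}\label{Hbound}
\tau^w(h^p)\le2^pK\,\tau^v(x^p)\sum_{j\ge0}2^{-(p-2r)j}.
\end{equation}
It remains to prove that $\cE_nx\le C_ph$ for all $n$.

\emph{Step 2. Estimates on spectral subspaces.} Fix $n$ and write $z_m=\cE_ne_m$, so that $0\le z_m\le1$. Let $\pi_i=\chi_{(2^{i-1},2^i]}(h)$. The definition of $H$ gives $k_{m,j}\le\lambda_j2^{-(m-j)p}H$. Taking $j=m-i$, we get
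\[
\pi_iz_m\pi_i\le2\lambda_{m-i}\pi_i\qquad\text{for }i\le m.
\]
The compression of $z_m$ to $\ker h$ is at most $\lambda_j$ for every $j$, so $z_m$ vanishes on $\ker h$. For $i>m$ we use only $z_m\le1$. Altogether,
\[
2^{m/2}\|z_m^{1/2}\pi_i\|_\infty\le\gamma_{m-i}2^{i/2},\qquad
\gamma_j=\begin{cases}2^{j/2},&j<0,\\ \sqrt2\,2^{-(r-1)j/2},&j\ge0.\end{cases}
\]
The sum $\Gamma=\sum_j\gamma_j$ is finite and depends only on $p$.

\emph{Step 3. Summation.} Let $\eta$ be a vector in the range of $q_R=\chi_{[0,R]}(h)$. By the triangle inequality and Young's convolution inequality,
\begin{align*}
\sum_m2^m\|z_m^{1/2}\eta\|^2&\le\sum_m\Big(\sum_i\gamma_{m-i}2^{i/2}\|\pi_i\eta\|\Big)^2\\
&\le\Gamma^2\sum_i2^i\|\pi_i\eta\|^2\le2\Gamma^2\langle h\eta,\eta\rangle.
\end{align*}
Thus $q_R\big(\sum_{|m|\le M}2^mz_m\big)q_R\le2\Gamma^2h$. Let $R\to\infty$ and then $M\to\infty$; both limits exist in measure. We obtain $\cE_nx\le\sum_m2^mz_m\le2\Gamma^2h$. By \eqref{Hbound}, the operator $a=2\Gamma^2h$ satisfies \eqref{strong}.

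\emph{Optimality.} Take two equally likely points, with $\F_0$ trivial, $w=v=(1,t)$, $t\ge1$, and $x=(1,0)$. Then $[w,w]_{A_2}\le t$ and $\tau^w(x^p)=1/2$. Necessarily $a\ge1/2$, and $k\ge1/4$ when $\lambda=1/4$. So the left-hand sides in (i) and (ii) grow at least linearly in $t$.
\end{proof}

\section{Counterexamples for \texorpdfstring{$p\le2$}{p<=2}}
The examples use compressions of a matrix to its corners, as do the lower bounds of Junge and Xu \cite{JX5}. The weights are modelled on dyadic Sobolev norms.

\subsection{The construction}
Put $N=2^J$. Let $\mathcal H\subset L_2[0,1)$ consist of the functions that are constant on each interval $[(k-1)/N,k/N)$, and let $u_1,\dots,u_N$ be the normalized indicators of these intervals. Let $\mathcal D$ be the family of dyadic intervals $Q\subseteq[0,1)$ with $|Q|\ge2/N$. The Haar function $\psi_Q$ equals $|Q|^{-1/2}$ on the left half of $Q$ and $-|Q|^{-1/2}$ on the right half.

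Let $\Delta_0$ be the projection onto $\xi=\chi_{[0,1)}$, and let $\Delta_j$, $1\le j\le J$, be the projection onto the span of the $\psi_Q$ with $|Q|=2^{1-j}$. For $0\le n\le N$, let $P_n$ be multiplication by $\chi_{[0,n/N)}$. Finally, set
\[
G_s=\sum_{j=0}^J4^{sj}\Delta_j,\qquad0<s\le1/2,
\]
so that $1\le G_s\le N$.

\begin{lemma}\label{haar}
We have $\|\Delta_iP_n\Delta_j\|\le2^{-|i-j|/2}$. If $s<1/2$, then $P_nG_sP_n\le\kappa_s^2G_s$, where $\kappa_s=\sum_{l\in\mathbb Z}2^{sl-|l|/2}$.
\end{lemma}
\begin{proof}
For the first claim we may assume $i<j$. At most one dyadic $Q$ of length $2^{1-j}$ has $n/N$ in its interior. For the others, $P_n\psi_Q$ is $0$ or $\psi_Q$, and it is annihilated by $\Delta_i$. The exceptional $Q$ lies in one dyadic interval of length $2^{-i}$, and the functions in the range of $\Delta_i$ are constant on such intervals. Hence
\[
\|\Delta_iP_n\psi_Q\|\le2^{i/2}\Big|\int P_n\psi_Q\Big|\le2^{i/2}|Q|^{1/2}/2\le2^{(i-j)/2}.
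\]
Young's inequality now gives $\|G_s^{1/2}P_nG_s^{-1/2}\|\le\kappa_s$.
\end{proof}

Let $\theta_1,\dots,\theta_N$ be independent random vectors, each uniformly distributed on the standard basis vectors of $\mathbb C^N$ and their negatives. Let $\F_n$ be generated by $\theta_1,\dots,\theta_n$, with $\F_n=\F_N$ for $n>N$. Define a random isometry $V\colon\mathcal H\to\mathcal H\otimes\mathbb C^N=\mathbb C^d$ by $Vu_k=u_k\otimes\theta_k$. Since $\E\theta_k=0$ and $\E\theta_k\theta_k^*=1/N$, every operator $B$ on $\mathcal H$ satisfies
\begin{equation}\label{corner}
\cE_n(VBV^*)=VP_nBP_nV^*+\frac1N\sum_{k>n}\langle Bu_k,u_k\rangle\,u_ku_k^*\otimes1 .
\end{equation}
If $0\le B\le N$, the last sum lies between $0$ and $1$.

Take $x=V\Delta_0V^*$, and let $a$ majorize all $\cE_nx$. By \eqref{corner}, at each point of the probability space the operator $h=V^*aV$ satisfies
\begin{equation}\label{major}
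\langle h\eta,\eta\rangle\ge|\langle P_n\xi,\eta\rangle|^2\qquad\text{for all }\eta\in\mathcal H,\ 0\le n\le N.
\end{equation}

\subsection{The lower bounds}
\begin{proof}[Proof of Theorem \ref{C}(i)]
Let $s=\alpha+(p-1)/2<1/2$ and $w=1+V(G_s-1)V^*$. Then $wx=x$, $w\ge1$ and $w\ge VG_sV^*$. By \eqref{corner} and Lemma \ref{haar},
\[
\cE_nw\le2+VP_nG_sP_nV^*\le(2+\kappa_s^2)w,
\]
which is the $A_1$ bound.

Consider the $N/2$ intervals $Q\in\mathcal D$ of length $2/N$. The vectors $V\psi_Q$ are orthonormal eigenvectors of $w$ with eigenvalue $N^{2s}$. Choosing $n/N$ to be the midpoint of $Q$ in \eqref{major} gives $\langle aV\psi_Q,V\psi_Q\rangle\ge1/(2N)$. Compute the traces in an eigenbasis of $w$ that contains these vectors. By Jensen's inequality, both $\Tr(wa^p)$ and $\Tr\big((w^{1/2p}aw^{1/2p})^p\big)$ are at least
\[
\sum_QN^{2s}\langle aV\psi_Q,V\psi_Q\rangle^p\ge2^{-p-1}N^{1+2s-p}\ge d^\alpha/8 .
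\]
Now take expectations.
\end{proof}

\begin{remark}
If $[w]_{A_1}\le K$, each $\cE_n$ has norm at most $K^{1/p}$ for the norm $\|w^{1/2p}\cdot w^{1/2p}\|_p$. To see this, apply Stein interpolation to the maps $y\mapsto w^{z/2}\cE_n(w^{-z/2}yw^{-z/2})w^{z/2}$. They are contractions on $L_\infty$ for $\operatorname{Re}z=0$, and have norm at most $K$ on $L_1$ for $\operatorname{Re}z=1$. So, for $p<2$ and general filtrations, uniform boundedness of the conditional expectations does not give a dimension-free maximal inequality in the norm of \cite{HY}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{C}(ii)]
Let $G=G_{1/2}$, $w=1+J^{-1}VGV^*$ and $v=6+2N(1-x)$. Then $\tau^v(x^2)=6$. By Lemma \ref{haar},
\[
\|G^{1/2}P_n\xi\|^2=\sum_j2^j\|\Delta_jP_n\xi\|^2\le J+1\le2J.
\]
Splitting a vector into its components along $\xi$ and $\xi^\perp$, we get $J^{-1}P_nGP_n\le4\Delta_0+2N(1-\Delta_0)$. Hence \eqref{corner} gives $\cE_nw\le2+4x+2N(1-x)\le v$.

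For $0\le n<N$ put
\[
\eta_n=\sum_{Q\in\mathcal D,\ n/N\in Q}|Q|^{-1/2}\psi_Q .
\]
If $n/N\in Q$, then $|Q|^{-1/2}\langle P_n\xi,\psi_Q\rangle=\operatorname{dist}(n/N,\partial Q)/|Q|$. The average of this number over the points $n/N\in Q$ is $1/4$. As $\mathcal D$ has $J$ generations, $N^{-1}\sum_n\langle P_n\xi,\eta_n\rangle=J/4$.

Write $h_{QR}=\langle h\psi_R,\psi_Q\rangle$. By \eqref{major} and the Cauchy--Schwarz inequality,
\begin{align*}
\frac{J^2}{16}&\le\frac1N\sum_n\langle h\eta_n,\eta_n\rangle\le2\sum_{R\subseteq Q}\Big(\frac{|R|}{|Q|}\Big)^{1/2}|h_{QR}|\\
&\le2\Big(\sum_{Q,R}\frac{|h_{QR}|^2}{|R|}\Big)^{1/2}\Big(\sum_{R\subseteq Q}\frac{|R|^2}{|Q|}\Big)^{1/2}.
\end{align*}
Since $G\psi_R=2|R|^{-1}\psi_R$, the first sum in the last line is at most $\frac12\Tr(Gh^2)$. The second is at most $2\sum_R|R|=2J$. Therefore $\Tr(Gh^2)\ge2^{-10}J^3$. Finally, $V^*a^2V\ge h^2$, so
\[
\Tr(wa^2)\ge J^{-1}\Tr(Gh^2)\ge2^{-10}J^2 .\qedhere
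\]
\end{proof}

\section{Averaging operators on metric spaces}
Let $X$ be a metric space with a doubling Radon measure $\mu$ that is positive and finite on balls, and let $\M=L_\infty(X)\overline\otimes\N$. Write $\mathcal A_rf(\omega)$ for the average of $f$ over $B(\omega,r)$, and let $Mg=\sup_{r>0}\mathcal A_r|g|$ for scalar $g$. The next theorem extends the strong-type estimate of \cite[Section 4]{GJOW} from $A_p$ weights to all pairs that are admissible in the classical case.

\begin{theorem}
Let $1<p<\infty$, and let $w,v$ be scalar weights such that $w$ and $v^{1/(1-p)}$ are integrable on balls. Then
\[
\|(\mathcal A_rf)_{r>0}\|_{L_p^w(\M;\ell_\infty)}\le C\delta_p\|M\|_{L_p(v)\to L_p(w)}\|f\|_{L_p^v(\M)},
\]
where $C$ depends only on the doubling constant.
\end{theorem}
\begin{proof}
By \cite[Theorem 4.1]{HK} there are finitely many atomic filtrations $(\F^l_n)_{n\in\mathbb Z}$, $1\le l\le L$, with two properties. Every ball lies in an atom of comparable measure, and every atom lies in a ball of comparable measure. The constants and $L$ depend only on the doubling constant.

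The second property and doubling give $\E^l_ng\le CMg$ for scalar $g\ge0$. By the lower bound in Theorem \ref{A} with $\N=\mathbb C$, the testing constant of each truncated filtration $(\F_n^l)_{n\ge n_0}$ is at most $C\|M\|_{L_p(v)\to L_p(w)}$. Let $f\ge0$. The upper bound in Theorem \ref{A}, with $n_0\to-\infty$, gives majorants $a_l$ of $(\cE_n^lf)_{n\in\mathbb Z}$ such that
\[
\|a_l\|_{L_p^w}\le C\delta_p\|M\|_{L_p(v)\to L_p(w)}\|f\|_{L_p^v}.
\]
By the first property, $\mathcal A_rf\le C\sum_la_l$ for all $r>0$. General $f$ is treated as in Section 2.1.
\end{proof}

\end{document}
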